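\documentclass[11pt,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Level diagrams, flipping partners and the balance of forces\\
for non-BPS exact solutions in $\CP^{N-1}$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the constituent structure of all finite-action solutions of the $\CP^{N-1}$ sigma model on ${\mathbb R}^1\times S^1$ with the ${\mathbb Z}_N$-twisted boundary condition. We assign a convex piecewise linear curve to each component of the underlying BPS solution, and prove that the $k$-th Din-Zakrzewski projection follows the $(k+1)$-th highest curve, with exponentially small errors that are uniform in the moduli. Four kinds of constituents occur in the generic dilute limit: fractional instantons, fractional anti-instantons, small unit instantons, and small instanton--anti-instanton pairs with a moduli-independent separation. For the solutions that reduce to kinks, we settle the pattern of flipping partners conjectured by Misumi, Nitta and Sakai, and find that it must be corrected. The partners are the vertices of a convex polytope and are connected by three local moves. The first projection of three fractional instantons has eight partners rather than five, and the $k$-th projection of $N-1$ fractional instantons has $\exp\Theta(N\log(k+1))$ partners for $1\le k<N/2$. We obtain a necessary and sufficient condition for the balance of forces in a chain of kinks, in which a dipole rule replaces the reflection symmetry of the simplest solution. The uniform estimates also apply to a class of solutions in Grassmann sigma models.
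\end{abstract}

\maketitle

\section{Introduction}

Molecules of fractional instantons and anti-instantons, called bions, play a central role in the resurgence theory of compactified field theories \cite{AU,DU}. Their amplitudes have imaginary ambiguities that are expected to cancel those of perturbation theory. A bion is only an approximate solution, because its constituents exert forces on each other. It is therefore important to know which molecules are exact saddle points of the action.

The $\CP^{N-1}$ model on ${\mathbb R}^1\times S^1$ with the ${\mathbb Z}_N$-twisted boundary condition is a natural place to ask this question. Its instanton splits into kinks of charge $1/N$ \cite{Eto,Bruckmann}. The constituents of BPS solutions are well understood: they lie at the corners of the upper envelope of a family of straight lines \cite{Brendel}. Related tropical methods describe BPS webs of solitons \cite{Fujimori}.

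Much less is known about non-BPS solutions. Dabrowski and Dunne \cite{DD} constructed them by the Din-Zakrzewski projection \cite{DZ}. Their examples show fractional constituents and, in one case, an additional very sharp peak. Bolognesi and Zakrzewski \cite{BZ} showed that the projection does not respect clustering. Misumi, Nitta and Sakai \cite{MNS} found that a single solution takes different shapes, called flipping partners, in different regions of its moduli space. From examples of the first projection they conjectured a diagrammatic rule: invert the BPS constituents, join them by multiple instantons, and reflect the neutral parts. They also traced the balance of forces in the simplest solution to a relative sign, a reflection symmetry and the existence of the partners.

In this work we solve the problem for every $N$ and every number of projections. The solution follows a \emph{level} of a planar diagram, of which the BPS upper envelope is the first. Results 1 and 2 establish this for all finite-action solutions and identify the constituents. Results 3 and 4 classify and count the flipping partners of the kink solutions. They confirm the first two steps of the conjectured rule and correct the third. Result 5 characterizes the chains of kinks that are in equilibrium.

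Several tools come from other subjects. For kink solutions the functions $\tau_j$ below are those of the open Toda lattice, whose sorting behavior is due to Moser \cite{Moser}. Rearrangements of dominant exponentials have been used to classify KP solitons \cite{DMH}. Our polytope is built from the monotone path polytopes of Billera and Sturmfels \cite{BS}; closely related polytopes and their flips are studied in Refs.~\cite{GPW,BG}. The count for the first projection is equivalent to a theorem of Poullot \cite{Poullot}, although we derive it directly.

In Sec.~\ref{sec:level} we introduce the level diagram and derive the constituents. Section~\ref{sec:FP} treats the flipping partners and Sec.~\ref{sec:balance} the balance of forces. Grassmann sigma models are discussed in Sec.~\ref{sec:Gr}, and Sec.~\ref{sec:SD} contains a summary and the remaining questions.

\section{Non-BPS solutions in $\CP^{N-1}$ models}
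\label{sec:level}

\subsection{Finite-action solutions}

Let $n$ be a unit vector in ${\mathbb C}^N$ and $P=nn^\dagger$. We normalize the action density as
\begin{equation}
s=\frac1{2\pi}|D_\mu n|^2=\frac1\pi\tr(\partial P\,\bar\partial P),\qquad z=x+iy,
\end{equation}
so that an elementary fractional instanton has $S=Q=1/N$. By scale invariance we take the circumference to be $2\pi/N$. The boundary condition is
\begin{equation}
P(z+2\pi i/N)=\Omega P(z)\Omega^\dagger,\qquad
\Omega={\rm diag}\,(e^{2\pi ia/N})_{a=0,\dots,N-1}.
\end{equation}
The vacua are the basis vectors $e_a$, and the flavor index $a$ is understood modulo $N$.

Consider a holomorphic vector whose components are finite sums
\begin{equation}
\omega_a(z)=\sum_{m\equiv a\ ({\rm mod}\ N)}c_m e^{mz}.
\label{omega}
\end{equation}
Let $M$ be the number of nonzero components. From now on only these components are considered. The projection $Z_+\omega=\partial\omega-(\omega^\dagger\partial\omega/|\omega|^2)\,\omega$ gives the solutions \cite{DZ,DD}
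\begin{equation}
n=Z_+^k\omega/|Z_+^k\omega|,\qquad 0\le k\le M-1 .
\label{sol}
\end{equation}
They are neither BPS nor anti-BPS when $1\le k\le M-2$.

Every smooth finite-action solution has this form, as one sees by passing to a covering space \cite{BZ}. In the coordinate $w=e^z$ the solution is a finite-energy harmonic map on ${\mathbb C}\setminus\{0\}$, so it extends to the sphere \cite{SU}. Its image spans an $\Omega$-invariant subspace, which is a coordinate subspace because $\Omega$ has distinct eigenvalues. A harmonic sphere that spans a projective space equals $[Z_+^kf]$ for a unique $k$ and a unique holomorphic curve $[f]$ spanning the same space \cite{DZ,EW}. Choose $f(w)$ polynomial without common zeros, and put $\eta=e^{2\pi i/N}$. Uniqueness gives $f(\eta w)=\kappa\,\Omega f(w)$ with a constant $\kappa$. Setting $w=0$ shows that $\kappa$ is a power of $\eta$. Multiplying $f$ by a power of $w$ then gives Eq.~(\ref{omega}).

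For a set $I$ of $j$ flavors, define
\begin{equation}
W_I=\det(\partial^r\omega_a)_{a\in I,\ 0\le r<j},\qquad
\tau_j=\sum_{|I|=j}|W_I|^2,\qquad \tau_0=1 .
\end{equation}
The $W_I$ are the Pl\"ucker coordinates of the plane $V_j={\rm span}(\omega,\dots,\partial^{j-1}\omega)$. Let $\Pi_j$ be the projector onto $V_j$. The vectors $Z_+^j\omega$ are the Gram-Schmidt orthogonalization of the $\partial^j\omega$, so
\begin{equation}
P=\Pi_{k+1}-\Pi_k,\qquad (\Pi_j)_{aa}=\sum_{I\ni a}|W_I|^2/\tau_j .
\label{proj}
\end{equation}
The matrix $\partial\Pi_j$ maps the line of $Z_+^{j-1}\omega$ to that of $Z_+^j\omega$ and annihilates the orthogonal complement of the former. These matrices are thus mutually orthogonal. Since $\tr(\partial\Pi_j\bar\partial\Pi_j)=\partial\bar\partial\log\tau_j$, the action and topological charge densities take the standard form \cite{BJRW}
\begin{equation}
s=\rho_{k+1}+\rho_k,\qquad q=\rho_{k+1}-\rho_k,\qquad
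\rho_j=\frac1{4\pi}\nabla^2\log\tau_j\ \ge0 .
\label{rho}
\end{equation}

We read $\rho_j$ as a distribution. At a zero of $\tau_j$ it contains an integer point mass, which represents an (anti-)instanton of zero size and is not part of the action. For $j\le M-1$ such zeros are not generic. Indeed, a zero requires $p(\partial)\omega(z_0)=0$ for a nonzero polynomial $p$ of degree at most $M-2$. If $p$ vanishes on all the exponents of $r$ components, then $([p],z_0)$ depends on at most $M-1-r$ parameters. The other components impose $M-r$ independent linear conditions on the $c_m$.

\subsection{The level diagram}

Factorize each component and average $\log|\omega_a|$ over the circle:
\begin{equation}
\omega_a=c\,e^{mz}\prod_r\big(1-e^{N(z-z_r)}\big),\qquad
\ell_a(x)=\log|c|+mx+N\sum_r\max(0,x-{\rm Re}\,z_r).
\label{ell}
\end{equation}
The curve $\ell_a$ is convex and piecewise linear. Its slopes are congruent to $a$ modulo $N$, and each zero of $\omega_a$ produces a \emph{corner} at which the slope increases by $N$. At each $x$ we order the values $\ell_a(x)$ and form their partial sums,
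\begin{equation}
\lambda_1\ge\lambda_2\ge\dots\ge\lambda_M,\qquad
\Lambda_j=\lambda_1+\dots+\lambda_j=\max_{|I|=j}\ell_I,\qquad \ell_I=\sum_{a\in I}\ell_a .
\end{equation}
Each $\Lambda_j$ is convex. We call $\lambda_{k+1}$ the \emph{level} of the solution (\ref{sol}) and denote its slope by $v(x)$. An \emph{event} is a point at which $\Lambda_k$ or $\Lambda_{k+1}$ changes slope. Thus events occur where curves cross on the level, and where a curve on or above the level has a corner.

The simplest non-BPS solution has $\omega=(c_0,c_1e^z,c_2e^{2z})$ and $k=1$. Its diagram consists of three lines $\ell_m=mx+h_m$ with $h_m=\log|c_m|$. The slope of the middle line runs through
\begin{equation}
(1,0,2,1)\quad{\rm if}\ \ 2h_1>h_0+h_2,\qquad
(1,2,0,1)\quad{\rm if}\ \ 2h_1<h_0+h_2 .
\label{simplest}
\end{equation}
These are the two flipping partners of Ref.~\cite{MNS}. The general statement is the following.

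\medskip\noindent
{\bf Result 1.} {\it Suppose that all exponents in Eq.~(\ref{omega}) satisfy $|m|\le D$. Let $d(x)>0$ be the distance from $x$ to the nearest event. There is a constant $C$, depending only on $N$ and $D$, such that for all coefficients $c_m$ and all $y$,}
\begin{align}
1-|n_{v(x)}(x+iy)|^2&\le Ce^{-2d(x)},\label{est1}\\
\Big|\int_{x'<x}\rho_j\,dx'dy'-\frac{\Lambda_j'(x)-\Lambda_j'(-\infty)}{N}\Big|&\le Ce^{-2d(x)},\qquad j=k,\ k+1 .\label{est2}
\end{align}

In words, the field sits in the vacuum labeled by the slope of the level. The BPS part of the action is concentrated at the slope changes of $\Lambda_{k+1}$, and the anti-BPS part at those of $\Lambda_k$. No genericity assumption is needed.

\subsection{Derivation of the uniform estimates}
\label{sec:est}

Fix $j$. Let $J$ be a maximal open interval on which $\Lambda_j$ is affine, and let $d$ be the distance from $x\in J$ to the ends of $J$. All constants below depend only on $N$ and $D$.

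We first show that one set of flavors dominates on $J$. Suppose that $I$ attains the maximum in $\Lambda_j$ at a point of $J$. The convex function $\ell_I-\Lambda_j\le0$ then has an interior maximum, so it vanishes on $J$. Hence each $\ell_a$ with $a\in I$ is affine on $J$, with some slope $m_a$. For $a\in I$ and $b\notin I$, the difference $\ell_a-\ell_b$ is concave and nonnegative on $J$. Its slopes are nonzero integers, because $a\not\equiv b$. If its left derivative at $x$ is at least $1$, the same holds up to the left end of $J$. Otherwise the derivative is at most $-1$ up to the right end. In both cases $\ell_a(x)-\ell_b(x)\ge d$. Therefore
\begin{equation}
\ell_{I'}(x)\le\Lambda_j(x)-d\qquad\text{for all }I'\ne I,\ |I'|=j .
\label{gap}
\end{equation}

Next we estimate the Wronskians. Each factor in Eq.~(\ref{ell}), and each of its first $N$ derivatives, is bounded by a constant times $\max(1,e^{N(x-{\rm Re}\,z_r)})$. Thus, for every flavor and every set of flavors,
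\begin{equation}
|\partial^r\omega_a|\le Ce^{\ell_a(x)}\quad(r\le N),\qquad |W_{I'}|\le Ce^{\ell_{I'}(x)} .
\label{upper}
\end{equation}
For $a\in I$ all the zeros of $\omega_a$ lie at horizontal distance at least $d$ from $x$. One term then dominates each factor, and
\begin{equation}
\partial^r\omega_a=\gamma_ae^{m_az}\big[m_a^r+O(e^{-Nd})\big],\qquad
W_I=\Big(\prod_{a\in I}\gamma_ae^{m_az}\Big)\big[\Delta_I+O(e^{-Nd})\big].
\label{dom}
\end{equation}
Here $|\gamma_a|e^{m_ax}=e^{\ell_a(x)}$, and $\Delta_I$ is the Vandermonde determinant of the $m_a$. The twist makes these integers distinct, so $|\Delta_I|\ge1$ and the leading term cannot cancel. Since $N\ge2$, Eqs.~(\ref{gap})--(\ref{dom}) give
\begin{equation}
\tau_j=\Delta_I^2\,e^{2\Lambda_j}\big[1+O(e^{-2d})\big],\qquad
\sum_{I'\ne I}|W_{I'}|^2/\tau_j=O(e^{-2d})
\label{tau}
\end{equation}
whenever $d$ exceeds a constant $d_0$. By Eq.~(\ref{proj}), $(\Pi_j)_{aa}$ is $1+O(e^{-2d})$ for $a\in I$ and $O(e^{-2d})$ otherwise. Taking $j=k$ and $j=k+1$ proves Eq.~(\ref{est1}).

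Finally, let $G_j(x)$ be the circle average of $\frac12\log\tau_j$. It is convex, and $\int\rho_j\,dy=G_j''/N$. On $J$ the function $G_j-\Lambda_j$ is convex and equals $\log|\Delta_I|+O(e^{-2d})$. Its derivative lies between its difference quotients over the two adjacent unit intervals. Hence $G_j'-\Lambda_j'=O(e^{-2d})$ for $d\ge d_0+1$. In particular the two derivatives agree at $x=\pm\infty$, and Eq.~(\ref{est2}) follows. For $d<d_0+1$ both estimates hold after enlarging $C$, because the total mass of $\rho_j$ is at most $2jD/N$.

\subsection{The constituents}
\label{sec:const}

We call an event at $x_0$ \emph{simple} in two cases:
\begin{itemize}
\item Exactly two curves cross on the level, and no curve on or above the level has a corner at $x_0$.
\item Exactly one zero of the components on or above the level lies on $x=x_0$, and no curves cross on the level there.
\end{itemize}
Any other event requires a linear relation among the parameters $\log|c|$ and ${\rm Re}\,z_r$ of Eq.~(\ref{ell}). A generic diagram therefore has only simple events.

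Multiplying these parameters by $t\to\infty$ magnifies the diagram and defines the \emph{dilute limit}. Each simple event is then isolated by a margin $R\propto t$. By this we mean that the curves not on the level at $x_0$ are at vertical distance at least $R$ from it, and that the curves on or above it have no other corner within distance $R$ of $x_0$. For a set $B$ of curves with slopes $m_b$ we write
\begin{equation}
p_B(m)=\prod_{b\in B}(m-m_b).
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it In the dilute limit, each simple event is one of the constituents (a)--(d) below.}
\medskip

Consider first a crossing of curves $a$ and $b$, and let $B$ be the set of curves above them. Then $|B|$ equals $k$ or $k-1$. For $|x-x_0|\le R/4D$ the vertical gaps remain at least $R/2$. We apply Eqs.~(\ref{upper}) and (\ref{dom}) and use $\Delta_{B\cup a}=\Delta_B\,p_B(m_a)$. Up to phases and errors $O(e^{-R/2})$, the normalized Pl\"ucker vectors of $V_{|B|}$, $V_{|B|+1}$ and $V_{|B|+2}$ are $e_B$, $e_B\wedge u/|u|$ and $e_B\wedge e_a\wedge e_b$, where
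\begin{equation}
u=\gamma_a\,p_B(m_a)\,e^{m_az}e_a+\gamma_b\,p_B(m_b)\,e^{m_bz}e_b .
\end{equation}
Equation (\ref{proj}) now gives $P$ with the same error.

\medskip\noindent
{\bf (a) Fractional instantons}\\
If $|B|=k$, then $n\simeq u/|u|$. This is a BPS kink of charge $|m_b-m_a|/N$. The slope of the level increases across it.

\medskip\noindent
{\bf (b) Fractional anti-instantons}\\
If $|B|=k-1$, then $n$ is the unit vector orthogonal to $u$ in the plane of $e_a$ and $e_b$. This is an anti-BPS kink of charge $-|m_b-m_a|/N$. The slope of the level decreases across it.

\medskip
In both cases the center of the kink, where its two components have equal modulus, is
\begin{equation}
X=x_0+\frac1{m_b-m_a}\log\Big|\frac{p_B(m_a)}{p_B(m_b)}\Big| .
\label{center}
\end{equation}
For the two partners in Eq.~(\ref{simplest}) this gives the separations $\frac12\log|c_1^2/c_0c_2|$ and $\frac12\log|4c_0c_2/c_1^2|$, in agreement with Ref.~\cite{MNS}.

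Consider next a zero $z_0$ of $\omega_a$ at which the slope of $\ell_a$ changes from $m$ to $m+N$. For bounded $z-z_0$,
\begin{equation}
\partial^r\omega_a=\gamma_ae^{mz}\big[m^r-(m+N)^re^{N(z-z_0)}+O(e^{-R})\big].
\end{equation}
Let $I$ be the set of the $j$ highest curves, with $j=k$ or $k+1$. If $a\notin I$, then $\rho_j\to0$ near the event by Sec.~\ref{sec:est}. If $a\in I$, then up to a common holomorphic factor without zeros,
\begin{equation}
W_I=p_{I\setminus a}(m)-p_{I\setminus a}(m+N)\,e^{N(z-z_0)}+O(e^{-R}),\qquad W_{I'}=O(e^{-R})\quad(I'\ne I).
\end{equation}
Both coefficients are nonzero. The limit of $W_I$ has one simple zero $z_I$ on the cylinder, given by
\begin{equation}
e^{N(z_I-z_0)}=p_{I\setminus a}(m)/p_{I\setminus a}(m+N).
\label{zero}
\end{equation}
Away from $z_I$ the rescaled $\log\tau_j$ converges locally uniformly. Integrating by parts against test functions that are constant near $z_I$, and using $\rho_j\ge0$, we find that $\rho_j$ tends to a unit point mass at $z_I$.

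\medskip\noindent
{\bf (c) Small instantons}\\
If the corner lies on the level, only $\rho_{k+1}$ concentrates. We obtain one small instanton of unit charge, located at the point (\ref{zero}).

\medskip\noindent
{\bf (d) Small instanton--anti-instanton pairs}\\
If the corner lies above the level, then $\rho_{k+1}$ concentrates at a point $z_+$ and $\rho_k$ at a point $z_-$. Dividing the two relations (\ref{zero}) gives
\begin{equation}
e^{N(z_+-z_-)}=\frac{m-v}{m+N-v},
\label{pair}
\end{equation}
where $v$ is the slope of the level. The right side is never $1$. Hence an instanton and an anti-instanton of unit charge stay at a nonzero separation that does not depend on the moduli.

\medskip
If $\tau_k$ or $\tau_{k+1}$ has a zero, a lump in (c) or (d) may have exactly zero size, as explained after Eq.~(\ref{rho}).

As an example, take $k=1$ and $\omega=(1,\,-10^4e^z+10^{-2}e^{4z},\,10^4e^{2z})$. Up to a rescaling and inversion of $z$, this is Example 2 of Ref.~\cite{DD}. The level has slopes $1,0,2,1,4,2$, with events at $x/\log10=-4,-2,0,2,3$. The charges are $-\frac13,\frac23,-\frac13,1,-\frac23$, so $S=3$ and $Q=\frac13$. The fourth event is of type (c), and it accounts for the sharp peak found there.

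Type (d) occurs for $k=1$ and $\omega=(1-e^{3z},\,\epsilon e^z,\,\epsilon^2e^{2z})$ as $\epsilon\to0$. This solution has $S=\frac73$ and $Q=\frac13$. It consists of a small anti-instanton at $z=0$, a small instanton at $e^{3z}=-\frac12$, and one fractional instanton near $x=\log(1/\epsilon)$.

\section{Flipping partners and their general construction}
\label{sec:FP}

We now take each component to be a single exponential $c_me^{mz}$. The exponents form a set ${\cal M}=\{m_1<\dots<m_M\}$ of integers that are distinct modulo $N$. We call these \emph{kink solutions}. Their densities do not depend on $y$, and all $\tau_j$ are positive. The diagram consists of the lines $\ell_m=mx+h_m$ with $h_m=\log|c_m|$, which we label by their slopes.

We call $h$ generic if no three lines are concurrent. A \emph{flipping partner} is the sequence $(v_0,\dots,v_p)$ of slopes of the level for a generic $h$. By Results 1 and 2, it is the sequence of vacua visited by the solution with moduli $th$ at large $t$. It starts at $v_0=m_{k+1}$ and ends at $v_p=m_{M-k}$.

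The sequence also determines the set $A$ of lines above the level. Initially $A=\{m_1,\dots,m_k\}$. A BPS kink leaves $A$ unchanged, and an anti-BPS kink $v\to v'$ replaces $v'\in A$ by $v$.

\subsection{Three local moves}

\noindent
{\bf Result 3.} {\it For given ${\cal M}$ and $k$, any two flipping partners are connected, through partners, by the following moves with $a<b<c$:}
\begin{align}
(b,a,c,b)&\leftrightarrow(b,c,a,b)&&\text{reflection},\label{mv1}\\
(a,b,c)&\leftrightarrow(a,c)&&\text{BPS compression},\label{mv2}\\
(c,b,a)&\leftrightarrow(c,a)&&\text{anti-BPS compression}.\label{mv3}
\end{align}
{\it The partners correspond one-to-one to the vertices of the convex polytope $\Sigma_k+\Sigma_{k+1}$ defined below. The moduli $h$ giving a partner are the generic points of the normal cone at its vertex.}
\medskip

The concurrency of three lines is a hyperplane in the space of $h$, and different triples give different hyperplanes. Two generic points can therefore be joined by a path that crosses these hyperplanes one at a time. At each crossing a small triangle, formed by lines $a<b<c$, reverses its orientation. The level changes only if it is one of these three lines near the triangle. If it is the highest, the change is (\ref{mv2}). If it is the lowest, the change is (\ref{mv3}). If it is the middle one, the change is that of Eq.~(\ref{simplest}), which is (\ref{mv1}).

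To define the polytope, let $\chi_I\in{\mathbb R}^M$ be the indicator vector of a $j$-element subset $I\subset{\cal M}$. Put $m(I)=\sum_{m\in I}m$ and $h(I)=h\cdot\chi_I$. A \emph{path} $\Gamma=(I_0,\dots,I_r)$ is a sequence of such subsets along which $m(I_i)$ increases strictly from its least to its greatest value. Let $\Sigma_j$ be the convex hull of the vectors
\begin{equation}
\psi(\Gamma)=\sum_{i=1}^r\big[m(I_i)-m(I_{i-1})\big]\,(\chi_{I_{i-1}}+\chi_{I_i}).
\label{psi}
\end{equation}
Up to scale, this is the monotone path polytope of a hypersimplex \cite{BS}.

The number $h\cdot\psi(\Gamma)$ is twice the signed area under the polygon through the points $(m(I_i),h(I_i))$. It is greatest when this polygon is the upper convex hull of all the points $(m(I),h(I))$. A point lies on that hull exactly when $I$ maximizes $h(I)+x\,m(I)$ for some $x$, that is, when $I$ consists of $j$ highest lines at $x$. For generic $h$ there are at most two such sets at any $x$, and both give vertices of the hull. The unique maximizing path is therefore the sequence $\Gamma_j(h)$ of sets of $j$ highest lines.

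It follows that $\psi(\Gamma_k(h))+\psi(\Gamma_{k+1}(h))$ is the vertex of $\Sigma_k+\Sigma_{k+1}$ that maximizes the pairing with $h$. Every vertex arises in this way, and by the uniqueness just shown it determines both paths.

It remains to match pairs of paths with partners. A partner determines the sets $A$ and $A\cup\{v\}$, and hence both paths. Conversely, suppose that the current slope of the level is $v$. If the next kink is BPS, the next line to leave $\Gamma_{k+1}$ is $v$. If the next kink is anti-BPS, the slope decreases until a BPS kink occurs, so the next line to leave, if there is one, is smaller than $v$. The two paths thus determine the order of their steps, and with it the partner. This proves Result 3.

We can now compare with the conjecture of Ref.~\cite{MNS}. Let $k=1$, and let the BPS constituents be separated, so that every line appears on the upper envelope. While $m_i$ is highest, the level must rise from $m_{i-1}$ to $m_{i+1}$ without using $m_i$. The partner is therefore
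\begin{equation}
(m_2,m_1,m_3,m_2,m_4,m_3,\dots,m_M,m_{M-1}).
\end{equation}
It consists of the inverted BPS constituents joined by multiple instantons. This proves the first two steps of the conjectured rule.

The third step does not hold as stated. For ${\cal M}=\{0,1,2,3\}$ put $\xi=2h_1-h_0-h_2$ and $\xi'=2h_2-h_1-h_3$. The four hyperplanes are $\xi'=0$, $\xi+2\xi'=0$, $2\xi+\xi'=0$ and $\xi=0$, and they cut the plane into eight sectors. Starting from $\xi,\xi'>0$ and crossing them in this order twice, we obtain
\begin{equation}
\begin{split}
&(1,0,2,1,3,2),\quad(1,0,2,3,1,2),\quad(1,0,3,1,2),\quad(1,3,0,1,2),\\
&(1,3,0,2),\quad(1,2,3,0,2),\quad(1,2,0,3,2),\quad(1,2,0,1,3,2).
\end{split}
\label{eight}
\end{equation}
There are thus eight partners, all with $S=7/N$, whereas Ref.~\cite{MNS} lists five. Reflections alone cannot generate them, since a reflection preserves the number of kinks. Moreover, a longer neutral part cannot always be reflected. Reversing the part $(1,0,2,3,1)$ of the second sequence gives $(1,3,2,0,1,2)$, which is not in the list.

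\subsection{Number of flipping partners}

Let $F_k$ be the number of partners. The substitution $(x,h)\to(-x,-h)$ turns the diagram upside down and reverses it, so $F_k=F_{M-1-k}$.

\medskip\noindent
{\bf Result 4.} {\it For any ${\cal M}$ with $M\ge4$,}
\begin{equation}
F_1=\tfrac13\big(25\cdot4^{M-4}-1\big)=8,\ 33,\ 133,\ \dots
\label{F1}
\end{equation}
{\it For consecutive exponents and $1\le k\le M-2$,}
\begin{equation}
\prod_{i=1}^{M-k-1}\min(i,k+1)\ \le\ F_k\ \le\ \big[e\,(4(k+1)^2+1)\big]^{M-1}.
\label{Fk}
\end{equation}
{\it In particular, $\log F_k=\Theta(M\log(k+1))$ uniformly for $M\ge4$ and $1\le k\le(M-1)/2$.}
\medskip

For $k=1$ the partner is fixed by the sequence of pairs of highest lines. Equation (\ref{F1}) is therefore equivalent to Poullot's count of coherent paths on the second hypersimplex \cite{Poullot}. We give a direct derivation, because it supplies a diagrammatic rule that generates exactly the partners of the first projection.

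Scan the diagram from the left. Let $u>w$ be the two largest slopes that have so far been among the two highest lines. There are four states:
\begin{center}
\begin{tabular}{c|cccc}
state&$\alpha$&$\beta$&$\gamma$&$\delta$\\\hline
highest line&$w$&less than $w$&$u$&$u$\\
level&$u$&$u$&$w$&less than $w$
\end{tabular}
\end{center}
The scan starts in $\alpha$ with $(w,u)=(m_1,m_2)$. The allowed steps are as follows.
\begin{enumerate}
\item The two highest lines exchange. This takes $\alpha$ to $\gamma$, and $\beta$ to $\delta$.
\item In $\delta$, the line $w$ returns to the level, which gives $\gamma$.
\item In $\alpha$ or $\beta$, a new line $v'>u$ reaches the level, which gives $\beta$.
\item In $\gamma$ or $\delta$, a new line $v'>w$ reaches the level. This gives $\alpha$ if $v'>u$, and $\gamma$ if $v'<u$.
\end{enumerate}
No other step is possible. By induction over these steps, a line of slope less than $w$ that is not among the two highest lies below both $u$ and $w$, and it stays below them.

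Conversely, every sequence of these steps can be realized. Steps 1 and 2 happen automatically if no new line intervenes. So we need only insert a new line without changing the level to its left. In $\alpha$ or $\beta$ its slope exceeds all earlier slopes, and it may enter anywhere on the current segment. In $\gamma$ we let it enter far to the right. In $\delta$ we let it enter just before $w$ would return. Further left it then lies below $w$, which has never been above the level. Lines that are never used have slopes between $m_2$ and $m_{M-1}$ and can be placed far below.

We now count the histories. The lines $m_1,m_2,m_{M-1},m_M$ are always used, together with any subset of the others. Each insertion advances $w$ to the next used slope. The first insertion has $v'>u$, and each later one may have either $v'>u$ or $v'<u$. These choices fix the inserted slopes, since $u$ equals the value of $w$ after the next insertion with $v'>u$, or $m_M$ if there is none.

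Let $(a_i,b_i,c_i)$ count the histories that are in $\alpha,\beta,\gamma$ just after the $i$-th insertion. From $\beta$ there are two ways to reach step 4, namely with or without step 2. Hence
\begin{equation}
(a_1,b_1,c_1)=(1,1,0),\qquad b_{i+1}=a_i+b_i,\qquad a_{i+1}=c_{i+1}=a_i+2b_i+c_i .
\end{equation}
The next terms are $(3,2,3)$ and $(10,5,10)$, and each further step multiplies the vector by $3$. After the last insertion the history is forced. Using $j$ of the $M-4$ optional lines takes $j+2$ insertions, so
\begin{equation}
F_1=8+25\sum_{j\ge1}\binom{M-4}{j}3^{j-1},
\end{equation}
which is Eq.~(\ref{F1}).

For the upper bound in Eq.~(\ref{Fk}) we use the polytope. For consecutive exponents $m(I)$ varies over a range $j(M-j)$. The vector (\ref{psi}) therefore has nonnegative integer entries with sum $2j^2(M-j)$. A vertex of $\Sigma_k+\Sigma_{k+1}$ is thus a vector of $M$ nonnegative integers with the fixed sum
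\begin{equation}
T=2k^2(M-k)+2(k+1)^2(M-k-1)\le4(k+1)^2(M-1).
\end{equation}
There are $\binom{T+M-1}{M-1}\le[e(1+T/(M-1))]^{M-1}$ such vectors, which gives the bound.

For the lower bound, order the $M-k-1$ largest slopes so that each is preceded by at most $k$ larger ones. When they are placed in decreasing order, the $i$-th has $\min(i,k+1)$ allowed places. The number of orderings is thus the product in Eq.~(\ref{Fk}).

Given an ordering, start with the $k+1$ lines of smallest slope and add the others one at a time. At each stage choose a point $x_*$ to the right of all existing crossings, and put the new line below the first $k+1$ lines at $x_*$. It remains below them for $x\le x_*$, so the level is unchanged there. To the right it overtakes all but at most $k$ existing lines, so it reaches the level. The added slopes therefore first appear on the level in the prescribed order, and different orderings give different partners.

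Finally, pairing $i$ with $M-k-i$ shows that the product is at least $\min(M-k-1,k+1)^{(M-k-1)/2}$. In the stated range this is at least $(k+1)^{(M-1)/8}$, which completes the proof.

We note that the number of kinks in a partner is the number of vertices of a level. Any generic arrangement of lines can be perturbed and rescaled to have integer slopes, and it then occurs for large $N$. Maximizing the number of constituents for given $M$ and $k$ is therefore the $k$-level problem of discrete geometry, and every bound for that problem applies. For example, there are $O(M(k+1)^{1/3})$ constituents \cite{Dey}. For suitable $N$ and $2\le k\le M/2$ there can be $Me^{\Omega(\sqrt{\log k})}$ of them \cite{Toth}, although there are only $M-1$ position moduli.

\section{Balance of forces in the non-BPS exact solutions}
\label{sec:balance}

\subsection{A criterion for equilibrium}

We now reverse the question and ask which configurations of kinks come from exact solutions. A \emph{chain} is a step function $v(x)$ with integer values $v_0,\dots,v_p$, where distinct values are distinct modulo $N$. It jumps by $q_j=v_j-v_{j-1}\ne0$ at positions $x_1<\dots<x_p$, and the $j$-th kink has charge $q_j/N$.

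\medskip\noindent
{\bf Result 5.} {\it A chain is the slope of the level of a kink solution with only simple events if and only if the following holds. For every $x_*\notin\{x_j\}$ and every $x$,}
\begin{equation}
\int_{x_*}^x\big[v(x')-v(x_*)\big]\,dx'=0
\quad\Longleftrightarrow\quad
x\ \text{lies in the closure of}\ \{v=v(x_*)\}.
\label{crit}
\end{equation}
{\it In that case one may take ${\cal M}$ to be the set of values of $v$, and $k$ to be the number of values smaller than $v_0$.}
\medskip

Suppose that the chain comes from such a solution. The integral is then the difference between the level and the line of slope $v(x_*)$. It vanishes wherever the level runs along that line. It cannot vanish elsewhere, because only two lines pass through a simple crossing and the level turns from one to the other.

Conversely, assume Eq.~(\ref{crit}) and let $\lambda$ be a primitive of $v$. All segments of $\lambda$ with slope $m$ lie on one line $\ell_m=mx+h_m$, and this line meets $\lambda$ nowhere else. Only the lines $v_{j-1}$ and $v_j$ pass through the $j$-th vertex. If $q_j>0$, the one not followed by $\lambda$ is below $\lambda$ on both sides of the vertex. If $q_j<0$, it is above on both sides. The number of lines above $\lambda$ is therefore constant, and at $x\to-\infty$ it is the number of slopes smaller than $v_0$. Hence $\lambda$ is the level of the solution with $c_m=e^{h_m}$, as claimed.

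By Results 1 and 2, the exact solution with $c_m=e^{th_m}$ then consists of the prescribed kinks at $tx_j+O(1)$. The integral in Eq.~(\ref{crit}) is piecewise linear, so the criterion is a finite system of linear equations and strict linear inequalities in the $x_j$. It also decides whether a given sequence of vacua can occur at all.

\subsection{General form of the essential properties}

The three properties identified in Ref.~\cite{MNS} for the simplest solution take the following form for every kink solution.

\begin{enumerate}
\item {\bf Dipole rule}

If the chain returns to a vacuum, $v_r=v_s$ with $r<s$, then Eq.~(\ref{crit}) gives the first of the relations
\begin{equation}
\sum_{j=r+1}^sq_jx_j=0,\qquad
\sum_{j=r+1}^sq_jX_j=\sum_{j=r+1}^s\log\Big|\frac{p_{B_j}(v_{j-1})}{p_{B_j}(v_j)}\Big| .
\label{dipole}
\end{equation}
The second follows from Eq.~(\ref{center}), where $B_j$ is the set of lines above the $j$-th crossing. Thus the dipole moment of every neutral part is fixed by the vacuum sequence, independently of the moduli.

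For charges $\pm(1,-2,1)$ this is the reflection symmetry of Ref.~\cite{MNS}. In general there is no such symmetry. In the part $(1,3,0,1)$ of Eq.~(\ref{eight}), the two separations are in the ratio $1:2$.

A neutral part with two kinks would need $x_1=x_2$. Hence no partner contains a bion as two consecutive constituents. This explains why the middle pair of the two-bion ansatz must be fully compressed in the simplest solution.

\item {\bf Relative sign}

We have $Z_+^k\omega=\sum_mc_me^{mz}f_k(m)\,e_m$, where $f_k$ is the monic orthogonal polynomial of degree $k$ for the weights $|c_m|^2e^{2mx}$. Heine's formula \cite{Szego} reads
\begin{equation}
f_k(m)=\sum_{|I|=k}\frac{|W_I|^2}{\tau_k}\,p_I(m).
\end{equation}
Between kinks, Eq.~(\ref{tau}) gives $f_k(v)=p_A(v)+O(e^{-2d})$, and $|p_A(v)|\ge1$. The dominant component therefore carries the sign
\begin{equation}
(-1)^{\#\{m\in A\,:\ m>v\}} .
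\end{equation}
For $M=2k+1$ the vacuum is the same at both ends, and the relative sign of the two ends is $(-1)^k$. The opposite sign found in Ref.~\cite{MNS} is the case $k=1$, and it does not persist for even $k$.

\item {\bf Flipping partners}

The partner changes only when three lines meet on the level, and a generic change is one of the moves (\ref{mv1})--(\ref{mv3}). The constituents never annihilate in this process. Indeed, Result 1 gives for all moduli
\begin{equation}
S=\frac1N\sum_{j=k,k+1}\ \sum_{i=1}^j(m_{M+1-i}-m_i).
\end{equation}
\end{enumerate}

\section{Non-BPS solutions in Grassmann sigma models}
\label{sec:Gr}

For any subset $K\subset\{0,\dots,M-1\}$, the span of the vectors $Z_+^k\omega$ with $k\in K$ solves the Grassmann sigma model \cite{DZG}. Its projector is $P=\sum_j\varepsilon_j\Pi_j$ with $\varepsilon_j=\chi_K(j-1)-\chi_K(j)$. The matrices $\partial\Pi_j$ are mutually orthogonal and $\Pi_M$ is constant, so
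\begin{equation}
s=\sum_{j=1}^{M-1}|\varepsilon_j|\,\rho_j,\qquad q=\sum_{j=1}^{M-1}\varepsilon_j\,\rho_j .
\end{equation}
The estimates of Sec.~\ref{sec:est} hold for each $j$ separately. The solution therefore occupies the vacua on the levels $\lambda_{k+1}$ with $k\in K$, with the same uniform errors. Its action is concentrated at the slope changes of those $\Lambda_j$ for which $\varepsilon_j\ne0$.

A crossing between two occupied levels only exchanges two colors and carries no action. In particular, $K=\{0,1\}$ gives the holomorphic plane $V_2$. The first $Gr_{4,2}$ example of Ref.~\cite{MNS} is of this type, so it is a BPS solution with $S=Q=1/2$. The value $3/2$ quoted there is the sum of the actions of its two rows regarded as separate $\CP^3$ solutions.

\section{Summary and Discussion}
\label{sec:SD}

We have shown that every finite-action solution of the ${\mathbb Z}_N$-twisted $\CP^{N-1}$ model follows one level of a diagram of convex curves, uniformly in the moduli. The events of the diagram give the constituents and their positions. Besides fractional (anti-)instantons, they include small instantons and the rigid neutral pairs of Eq.~(\ref{pair}).

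For kink solutions we have determined all the flipping partners. The rule conjectured in Ref.~\cite{MNS} gives a correct starting configuration, but its reflections must be replaced by the three moves (\ref{mv1})--(\ref{mv3}). The number of partners is known exactly for the first projection, and up to a constant factor in its logarithm for every projection with consecutive exponents. The balance of forces is equivalent to the linear criterion (\ref{crit}).

Some questions remain open. For $M\gg k\gg1$, Eq.~(\ref{Fk}) places $F_k$ between $k^{(1-o(1))M}$ and $k^{(2+o(1))M}$, and we have not determined the exponent. Results 3--5 concern kink solutions; the corresponding moves for diagrams with corners have not been listed. We have also not computed the contribution of these saddle points to the trans-series. The present results provide the classical input for that calculation, since they specify which dilute chains of kinks are approached by exact kink solutions and on which linear subspaces of the quasi-moduli this happens.

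\end{document}
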